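\documentclass[prd,onecolumn,amsfonts,amssymb,amsmath]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\begin{document}

\title{Stability constraints on dark energy in $f(Q)$ gravity: A sound-speed perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power-law model $f(Q)=\beta Q^{m+1}$ has been fitted to expansion data, with $m=0.013\pm0.021$, and reported to be stable under homogeneous perturbations. We study its inhomogeneous scalar perturbations without a quasi-static approximation. For any nonlinear $f(Q)$, any mixture of barotropic fluids, and any homogeneous and isotropic connection of the branch $Q=6H^2$, we reduce the linear equations exactly and obtain the dispersion relation of the two gravitational scalar modes. It depends on the connection function $\gamma=\Gamma^t{}_{tt}$, which is absent from the Friedmann equations. For the coincident gauge in cosmic time ($\gamma=0$), the power-law model has a gradient instability at every red-shift for all $m\neq0$ in $[-0.44,1.44]$. The growth rate does not vanish as $m\to0$, and it equals $0.90\,k/a$ today at the best fit. For the coincident gauge in conformal time ($\gamma=-H$), the same expansion history has squared speeds $1$ and $5/(6m+3)$, and the metric potentials decay at every wavelength, but one mode is a ghost. In the observationally allowed range of $m$, no function $\gamma(t)$ keeps both squared speeds in $[0,1]$ while $H$ falls by a factor of $16$. Finally, we show that the late-time instability occurs for every $f(Q)$ with a regular de Sitter limit if $\gamma/H$ tends to a value outside $[-3,-1]$.
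\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The accelerated expansion of the Universe \cite{Riess,Perlmutter} may be caused by dark energy (DE) or by a departure from General Relativity (GR). A model of either kind has to reproduce the measured expansion history. It also has to keep small inhomogeneities under control, since the homogeneous solution is otherwise not a usable approximation.

Departures from GR can be built from curvature, torsion or non-metricity. The last choice leads to $f(Q)$ gravity \cite{Q0,Q1}, in which the connection is flat and torsion-free. A spatially flat FLRW metric admits three branches of such connections with the same symmetries \cite{Hohmann,DHK}. Most comparisons with data use the trivial branch, where $Q=6H^2$ \cite{Barros,Anag,Karam}. On this branch Mussatayeva, Myrzakulov and Koussour \cite{MMK} combined $f(Q)=\beta Q^{m+1}$ with a parametrized equation of state (EoS). They obtained $m=0.013\pm0.021$ and concluded from homogeneous perturbations that the model is stable.

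Several results on inhomogeneous perturbations are available. Two additional scalar modes on the trivial branch were identified in Ref.~\cite{Q1}. Gomes et al.\ \cite{Gomes} showed that one non-trivial branch propagates seven modes including a ghost, and that the other two branches, the trivial one among them, are strongly coupled; see also Refs.~\cite{HHK,BJK26}. The calculation closest to ours is that of Zhao \cite{Zhao}. He derived the quadratic action for the connection that vanishes in conformal time and found a degenerate kinetic matrix, but did not solve the remaining constraint. Shiravand et al.\ \cite{Shiravand} found a ghost on inflationary backgrounds of the related $f(Q,L_m)$ theories. Most recently, Berrabah \cite{Berrabah} asked whether connections that the background equations cannot distinguish differ at the level of perturbations. We are not aware of an earlier derivation of the scalar propagation speeds for the general connection of the trivial branch. They are needed because neither a ghost nor strong coupling decides whether the linear solutions grow.

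In this paper we derive these speeds, Eq.~(\ref{P}), and prove the corresponding growth and boundedness estimates. This replaces the homogeneous test of Ref.~\cite{MMK} by a test that covers finite wavelengths, and it answers the question of Ref.~\cite{Berrabah} for the symmetric connections. The instability we find is analogous to the small-scale instability of $f(G)$ gravity \cite{DMT}. Section~\ref{sec2} reviews the theory and Sec.~\ref{sec3} the power-law solution. Section~\ref{sec4} reduces the perturbation equations. Section~\ref{sec5} contains the stability results, and Sec.~\ref{sec6} summarizes them.

\section{A brief review of $f(Q)$ cosmology}
\label{sec2}

We set $8\pi G=1$ and use the conventions of Ref.~\cite{MMK}, in which GR is $f=-Q$:
\begin{equation}
S=\int d^4x\sqrt{-g}\,\left[\tfrac12 f(Q)+L_m\right].
\end{equation}
The connection is generated by four functions $\xi^a$ through
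\begin{equation}
\partial_\mu\xi^a\,\Gamma^\mu{}_{\alpha\beta}=\partial_\alpha\partial_\beta\xi^a .
\label{conn}
\end{equation}
Let $\Lambda^\mu{}_{\alpha\beta}$ be the Levi-Civita connection minus $\Gamma^\mu{}_{\alpha\beta}$, and let $V^\mu=g^{\alpha\beta}\Lambda^\mu{}_{\alpha\beta}-g^{\mu\alpha}\Lambda^\beta{}_{\alpha\beta}$. Then $\sqrt{-g}\,(R+Q)=\partial_\mu(\sqrt{-g}\,V^\mu)$. Where $f_{QQ}\ne0$, the action is equivalent to the scalar-tensor action \cite{BK21}
\begin{equation}
S=\int d^4x\sqrt{-g}\,\left[\tfrac12FR+\tfrac12V^\mu\partial_\mu F-U(F)+L_m\right],
\label{ST}
\end{equation}
with $F=-f_Q$ and $2U=Qf_Q-f$.

For the metric $ds^2=-dt^2+a^2d\bm x^2$, the trivial branch is $\xi^0=\xi(t)$, $\xi^i=x^i$. Its only non-zero connection component is $\Gamma^0{}_{00}=\gamma(t)=\ddot\xi/\dot\xi$. One has $Q=6H^2$, and the Friedmann equations are
\begin{equation}
3FH^2=\rho+U,\qquad -2\frac{d}{dt}(FH)=\rho+p .
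\label{Fried}
\end{equation}
They leave $\gamma$ arbitrary. The coincident gauge imposed in cosmic time is $\gamma=0$. Imposed in conformal time, it is $\gamma=-H$.

Matter consists of separately conserved barotropic fluids, labelled by $I$. Each has $c_I^2=dp_I/d\rho_I$ either positive or identically zero. A constant energy density can be absorbed in $U$. Throughout, the background is smooth, with $H>0$, $F>0$, $\rho+p>0$ and $\dot F\neq0$. We define
\begin{gather}
\epsilon=\frac{\dot F}{F},\qquad w=\frac{d}{dt}\ln|a^3\dot F|,\qquad s=\frac{3H+\gamma}{4H},\qquad \mu_I=\frac{\rho_I+p_I}{2F},\nonumber\\
\mu=\sum_I\mu_I=-\dot H-\epsilon H,\qquad \nu=\frac{4H}{3\mu},\qquad \lambda=-\frac{\dot H}{\mu}=1+\tfrac34\epsilon\nu .
\label{defs}
\end{gather}

\section{Late-time cosmological evolution in the power-law model}
\label{sec3}

For $f=\beta Q^{m+1}$ and $\omega_{eff}=-1+A/[A+B(1+z)^{-3}]$, the Hubble and deceleration parameters are \cite{MMK}
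\begin{equation}
H=H_0\left[\frac{A(1+z)^3+B}{A+B}\right]^{\frac1{2m+2}},\qquad
\tilde q\equiv1+q=\frac{3}{2(m+1)}\,\frac{A(1+z)^3}{A(1+z)^3+B}.
\label{Hz}
\end{equation}
The best-fit values of Ref.~\cite{MMK} are $A=0.342$, $B=0.677$ and $m=0.013$. We take $A,B>0$, $\beta<0$, $m>-1/2$ and $m\ne0$, and write $\hat m=2m+1$. The density is proportional to $A(1+z)^3+B$ and the pressure is constant, so the barotropic content of the model is dust plus a constant. Reference~\cite{MMK} does not specify $\gamma$. The coincident gauge in its coordinates is $\gamma=0$, and we keep $\gamma$ general.

Since $F\propto H^{2m}$ and $\dot H=-\tilde qH^2$, we have $\epsilon=-2m\tilde qH$ and $\mu=\hat m\tilde qH^2$. The product $a^3F\mu$ is constant for dust, so $a^3\dot F\propto\epsilon/\mu\propto1/H$. Therefore
\begin{equation}
\epsilon=-2m\tilde qH,\qquad w=\tilde qH,\qquad \lambda=\frac1{\hat m},\qquad \nu=\frac{4}{3\hat m\tilde qH},\qquad 0<\tilde q<\frac{3}{2(m+1)} .
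\label{model}
\end{equation}
As $a\to\infty$, $H=H_\infty+O(a^{-3})$ and $\tilde q=3Aa^{-3}/[2(m+1)B]+O(a^{-6})$.

\section{Method of perturbation analysis}
\label{sec4}

In this section $f$, $\gamma$ and the fluids are arbitrary. The only approximation is linearization.

\subsection{Quadratic action}

As in Ref.~\cite{Zhao}, we choose slices of uniform $F$ and keep the perturbations of the connection. With lapse $N$, shift $N^i$ and spatial metric $h_{ij}$, we set
\begin{equation}
N=1+\alpha,\quad \partial_iN^i=b,\quad h_{ij}=a^2e^{2\zeta}\delta_{ij},\quad
\xi^0=\xi+\dot\xi\,\hat\pi,\quad \xi^i=x^i+\partial_i\chi,\quad \sigma=\partial^2\chi ,
\end{equation}
where $N^i$ is a gradient. For wavenumber $k\ne0$ this fixes the gauge completely, so no equation is lost by imposing it in the action \cite{MST}. We write $\kappa=k/a$.

Let $K_{ij}$ be the extrinsic curvature. In Eq.~(\ref{ST}), the Gauss-Codazzi decomposition of $FR/2$ produces the term $-\dot F\sqrt h\,K$. The Levi-Civita part of $\sqrt{-g}\,V^0$ is
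$-\partial_\nu(|g|g^{0\nu})/\sqrt{-g}=\sqrt h\,(2K+b/N)$, so the terms linear in $K$ cancel. The gravitational Lagrangian is then exactly $L_0+L_\Gamma$, where
\begin{align}
L_0&=N\sqrt h\left[\tfrac12F\left(K_{ij}K^{ij}-K^2+{}^{(3)}\!R\right)-U\right],\\
L_\Gamma&=\frac{\dot F\sqrt h}{2}\left[\frac{b-\Gamma^i{}_{0i}+N^j(\Gamma^i{}_{ij}-\Gamma^0{}_{0j})+N^iN^j\Gamma^0{}_{ij}}{N}-Nh^{ij}\Gamma^0{}_{ij}\right].
\label{LG}
\end{align}

Put $\Pi=\dot{\hat\pi}+\gamma\hat\pi$. To the order needed, Eq.~(\ref{conn}) gives
\begin{gather}
\Gamma^0{}_{0j}=\partial_j\Pi,\qquad \Gamma^i{}_{ij}=\partial_j\sigma,\qquad
\Gamma^0{}_{ii}=(1-\Pi)\partial^2\hat\pi-\partial_j\hat\pi\,\partial_j\sigma,\nonumber\\
\Gamma^i{}_{0i}=\dot\sigma-\partial_i\dot\chi\,\partial_i\Pi-\partial_i\partial_j\chi\,\partial_i\partial_j\dot\chi .
\end{gather}
After spatial integrations by parts, the two terms of Eq.~(\ref{LG}) contribute at second order $a^3\dot F/2$ times $(3\zeta-\alpha+\Pi-\sigma)(b-\dot\sigma)$ and $\kappa^2\hat\pi(\alpha+\zeta-\Pi+\sigma)$, respectively. Hence
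\begin{equation}
L_\Gamma^{(2)}=\tfrac12a^3\dot F\,(YZ+4\kappa^2\zeta\hat\pi),\qquad
Y=3\zeta-\alpha+\Pi-\sigma,\qquad Z=b-\dot\sigma-\kappa^2\hat\pi .
\label{YZ}
\end{equation}

In $L_0$ we use $(H+\dot\zeta)^2/N=(\dot\zeta-H\alpha)^2/N+2H(H+\dot\zeta)-NH^2$, integrate the middle term by parts, and apply Eq.~(\ref{Fried}). This gives the first three terms of Eq.~(\ref{L2}) below, plus the remainder $\sqrt h\,[N\rho-(\rho+p)]$ with background $\rho$ and $p$.

Each fluid is described by the Schutz-Sorkin Lagrangian $-\sqrt{-g}\,\rho_I(n)-j^\mu\partial_\mu\ell$, with $n=\sqrt{-j^\mu j_\mu}/\sqrt{-g}$ \cite{SS}. We put $j^0=\sqrt h\,\bar n(1+d_I)$ and $\delta\ell=-\rho_I'(\bar n)\theta_I$, and eliminate $j^i$ by its algebraic equation. The terms without $\theta_I$ combine with the remainder above into $-a^3(\rho_I+p_I)(\alpha d_I+c_I^2d_I^2/2)$. The total is
\begin{align}
\frac{L^{(2)}}{a^3F}={}&-3(\dot\zeta-H\alpha)^2+2b(\dot\zeta-H\alpha)+\kappa^2(\zeta^2+2\alpha\zeta)+\frac\epsilon2(YZ+4\kappa^2\zeta\hat\pi)\nonumber\\
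&+\sum_I2\mu_I\left[\theta_I(b-\dot d_I-3\dot\zeta)-\tfrac12\kappa^2\theta_I^2-\tfrac12c_I^2d_I^2-\alpha d_I\right].
\label{L2}
\end{align}

\subsection{Field equations}

With $T=b/\kappa^2$, we introduce
\begin{equation}
\Phi=\alpha-\dot T,\quad \Psi=HT-\zeta,\quad \pi=\hat\pi-T,\quad v_I=\theta_I-T,\quad \Delta_I=d_I+3H\theta_I .
\label{GI}
\end{equation}
Here $\Phi$ and $\Psi$ are the Bardeen potentials, and $\Delta_I$ is the comoving density perturbation divided by $\rho_I+p_I$. Let $\mu v=\sum\mu_Iv_I$ and $\mu\Delta=\sum\mu_I\Delta_I$. We vary Eq.~(\ref{L2}) with respect to $b,\alpha,\zeta,\sigma,\hat\pi,d_I,\theta_I$, in this order. After simplifying each equation with the help of the others, we get
\begin{align}
\dot\Psi+H\Phi&=\mu v+\epsilon(\tfrac14Y-HT),\label{E1}\\
0&=\kappa^2\Psi+\mu\Delta+\tfrac14\epsilon(Z+3HY),\label{E2}\\
\Psi-\Phi&=\epsilon\pi,\label{E3}\\
\dot Y+wY&=Z,\label{E4}\\
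\dot Z+(w-\gamma)Z&=\kappa^2(4HT-4\Psi-Y),\label{E5}\\
\dot v_I&=\Phi+c_I^2\Delta_I,\label{E6}\\
\dot\Delta_I&=3(\dot\Psi+H\Phi)+(3\dot H-\kappa^2)v_I+3Hc_I^2\Delta_I .\label{E7}
\end{align}
The definitions in Eq.~(\ref{YZ}) become
\begin{equation}
\dot\pi=Y+\sigma+3\Psi+\Phi-\gamma\pi-4sHT,\qquad \dot\sigma=-Z-\kappa^2\pi .
\label{E8}
\end{equation}

Equation~(\ref{E2}) must be preserved in time. We apply $\mathcal D=d/dt+3H+\epsilon$ to its three terms, using $\dot\mu_I=-[3H(1+c_I^2)+\epsilon]\mu_I$ and $\dot\epsilon=(w-3H-\epsilon)\epsilon$:
\begin{align}
\mathcal D(\kappa^2\Psi)&=\kappa^2\mu v+\epsilon\kappa^2(\tfrac14Y-HT+\Psi+H\pi),\nonumber\\
\mathcal D(\mu\Delta)&=-\kappa^2\mu v+3\mu\epsilon(\tfrac14Y-HT-Hv),\label{pres}\\
\mathcal D\left[\tfrac14\epsilon(Z+3HY)\right]&=\epsilon\left[sHZ+\tfrac34\dot HY-\kappa^2(\tfrac14Y-HT+\Psi)\right].\nonumber
\end{align}
The sum must vanish. Dividing it by $\epsilon H\neq0$ gives the further constraint
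\begin{equation}
\tau\equiv\kappa^2\pi+sZ=3\mu(T+v)+\tfrac34\epsilon Y .
\label{sec}
\end{equation}

\subsection{Closed system}

We define
\begin{gather}
J=\sigma+(1-s)(Y+4\Psi),\qquad \Xi=\nu\tau-\lambda Y,\nonumber\\
C_0=\dot s+(1-s)w,\qquad C_1=\dot s-sw+(2s-1)(4sH+\epsilon),\qquad C_2=C_1+(1-s)\epsilon .
\label{Cs}
\end{gather}
Equation~(\ref{sec}) then reads $4H(T+v)-Y=\Xi$, and Eq.~(\ref{E1}) reads $\dot\Psi+H\Phi=-\dot Hv-\epsilon\Xi/4$. When $\tau$ is differentiated with Eqs.~(\ref{E3}), (\ref{E5}) and (\ref{E8}), the terms in $T$ cancel, and the coefficient of $Z$ is $\dot s+s(2\gamma+2H+\epsilon-w)=C_2$. We obtain
\begin{align}
\dot Y&=Z-wY,\nonumber\\
\dot Z&=\kappa^2(\Xi-4\Psi-4Hv)-(w-\gamma)Z,\nonumber\\
\dot\tau&=\kappa^2J+C_2Z-(\gamma+2H+\epsilon)\tau,\nonumber\\
\dot J&=-\tau-C_0Y-(1-s)(\epsilon\Xi+4H\Phi+4\dot Hv)-4\dot s\Psi,\label{sys}\\
\dot\Delta_I&=-\kappa^2v_I+3\dot H(v_I-v)-\tfrac34\epsilon\Xi+3Hc_I^2\Delta_I,\nonumber\\
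\dot v_I&=\Phi+c_I^2\Delta_I,\nonumber
\end{align}
where the potentials are given algebraically by
\begin{equation}
\kappa^2\Psi=-\mu\Delta-\tfrac14\epsilon(Z+3HY),\qquad \kappa^2\Phi=\kappa^2\Psi-\epsilon(\tau-sZ).
\label{pot}
\end{equation}

The initial data of this system are unconstrained. To see this, take any solution and recover $\pi$ and $T$ from Eq.~(\ref{sec}), and $\sigma$ from $J$. The computation (\ref{pres}), read backwards, gives Eq.~(\ref{E1}). The equations for $\tau$ and $J$ then give Eq.~(\ref{E8}), and the remaining field equations are immediate. Thus Eq.~(\ref{sys}) is equivalent to the full linear scalar equations for every $k\ne0$. It contains two gravitational modes and one mode per fluid, in agreement with the counting of Refs.~\cite{Q1,Zhao}.

\section{Sound-speed diagnostic and linear stability}
\label{sec5}

\subsection{Dispersion relation}
\label{sec5A}

Let
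\begin{equation}
\bm y=(Y,\tau)^T,\qquad \bm r=(Z/\kappa,\ \kappa J+C_2Z/\kappa)^T,\qquad u_I=\kappa^2v_I-(s-\tfrac14)\epsilon Y .
\end{equation}
We collect in a vector $X$ the components of $\bm y$ and $\bm r$, the pair $(\Delta_I,u_I/\kappa)$ for each fluid with $c_I^2>0$, and the pair $(\Delta_I,u_I)$ for each dust component. Consider a compact time interval and large $k$. By Eq.~(\ref{pot}), the quantities $\kappa\Psi$, $\kappa\Phi$ and $\kappa^2\Phi-(s-\frac14)\epsilon Z$ are $O(|X|)$ uniformly in $k$, and so is $\kappa v_I$. Equation~(\ref{sys}) becomes
\begin{gather}
\dot{\bm y}=\kappa\bm r+O(|X|),\qquad \dot{\bm r}=-\kappa\,\mathsf C\bm y+O(|X|),\qquad
\mathsf C=\begin{pmatrix}\lambda&-\nu\\ C_0+\lambda C_1&\ 1-\nu C_1\end{pmatrix},\label{prin}\\
\dot\Delta_I=-u_I+O(|X|),\qquad \dot u_I=\kappa^2c_I^2\Delta_I-2Hu_I+O(|X|).\nonumber
\end{gather}
Thus $\dot X=(\kappa\mathsf M+\mathsf R)X$, where $\mathsf R$ is bounded uniformly in $k$. The matrix $\mathsf M(t)$ is block diagonal. It has one gravitational block, an acoustic block for each fluid with $c_I^2>0$, and a zero block for dust. The squared speeds $x_1,x_2$ of the gravitational modes are the eigenvalues of $\mathsf C$, that is, the roots of
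\begin{equation}
\boxed{\,P(x)=(x-1)(x-\lambda)+\nu\,(C_1x+C_0)\,}
\label{P}
\end{equation}
They depend on $\gamma$ through $s$ and $\dot s$. We now show that they control the solutions of the time-dependent system.

Suppose first that the roots are positive and distinct throughout the interval. Then $\mathsf C=\mathsf V\mathsf D\mathsf V^{-1}$, with $\mathsf V$ smooth and $\mathsf D$ positive and diagonal. Let $E$ be the sum of $|\mathsf V^{-1}\bm r|^2+|\mathsf D^{1/2}\mathsf V^{-1}\bm y|^2$, of $c_I^2\Delta_I^2+u_I^2/\kappa^2$ for each acoustic block, and of $\Delta_I^2+u_I^2$ for each dust block. It is comparable to $|X|^2$. The terms of order $\kappa$ cancel in $\dot E$, so $|\dot E|\le{\rm const}\times E$ with a constant independent of $k$.

Suppose next that a root lies outside $[0,\infty)$ at a time $t_*$. The gravitational block has eigenvalues $\pm i\sqrt{x_j}$. Hence $\mathsf M_*=\mathsf M(t_*)/a(t_*)$ has an eigenvalue with real part $g_*/a(t_*)$, where
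\begin{equation}
g_*=\max_j|{\rm Im}\sqrt{x_j}|>0 .
\end{equation}
Choose $0<\eta<g_*/a(t_*)$ different from the real parts of all the eigenvalues. The inertia theorem \cite{OS} states that a real matrix $\mathsf B$ without eigenvalues on the imaginary axis admits a symmetric $\mathsf N$ with $\mathsf N\mathsf B+\mathsf B^T\mathsf N>0$. It also states that $\mathsf N$ has as many positive eigenvalues as $\mathsf B$ has eigenvalues with positive real part. We apply it to $\mathsf B=\mathsf M_*-\eta$. By continuity of $\mathsf M/a$ and boundedness of $\mathsf R$,
\begin{equation}
\frac{d}{dt}X^T\mathsf NX\ge2\eta k\,X^T\mathsf NX
\end{equation}
for all large $k$, on an interval $[t_*,t_*+\delta]$ independent of $k$. Data along a positive eigenvector of $\mathsf N$ therefore satisfy $|X(t)|\ge{\rm const}\times e^{\eta k(t-t_*)}|X(t_*)|$.

This growth reaches the metric. The combination $\tilde d_I=\Delta_I-3Hv_I-3\Psi$ obeys $\dot{\tilde d}_I=-\kappa^2v_I$. Together with Eq.~(\ref{E6}), this determines the fluid variables from $\Phi$, $\Psi$ and the initial data. Next, $Y$ obeys $\dot Y+(w+3H)Y=-4(\kappa^2\Psi+\mu\Delta)/\epsilon$. Equation~(\ref{pot}) then gives $Z$ and $\tau$, and $J$ follows by integration. Each step costs at most a power of $k$. For some fixed $l$ we thus have
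\begin{equation}
|X(t)|\le{\rm const}\times k^{l}\Big[|X(t_*)|+\sup_{[t_*,t]}(|\Phi|+|\Psi|)\Big].
\label{obs}
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{If the roots of Eq.~(\ref{P}) are positive and distinct on a compact time interval, the evolution of $X$ on it is bounded uniformly as $k\to\infty$. If a root is negative or non-real at some time, there are solutions whose Bardeen potentials grow exponentially in $k$, at any rate below $g_*k/a$. The linear initial value problem is then ill-posed: no estimate with a finite loss of derivatives holds.}\medskip

We call the second case a gradient instability. The borderline cases of a double non-negative root or a zero root are not classified here.

\subsection{Energy of the modes}

The signs of the mode energies follow from the canonical one-form of Eq.~(\ref{L2}). Using Eq.~(\ref{E1}) in the momentum of $\zeta$, it is
\begin{equation}
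\Theta=2a^3F\Big[(\kappa^2T+\tfrac34\epsilon Y)\delta\zeta+\tfrac14\epsilon(Z\delta\hat\pi-Y\delta\sigma)-\sum_I\mu_I\theta_I\delta d_I\Big].
\end{equation}
We insert Eq.~(\ref{GI}) and write $\simeq$ for equality up to exact differentials. The coefficient of $\delta T$ vanishes by Eq.~(\ref{E2}), which leaves
\begin{equation}
\Theta\simeq\tfrac12a^3\dot F\,[Z\delta\pi-Y\delta(\sigma+3\Psi)]-2a^3F\sum_I\mu_Iv_I\delta\Delta_I .
\end{equation}
Now $Z\delta\pi\simeq Z\delta\tau/\kappa^2$ and $-Y\delta(\sigma+3\Psi)\simeq[J+(4s-1)\Psi]\delta Y$. Eliminating $\Psi$ with Eq.~(\ref{pot}) gives
\begin{equation}
\Theta\simeq\frac{a^3\dot F}{2\kappa}\,\bm r^T\mathsf G\,\delta\bm y-\frac{2a^3F}{\kappa^2}\sum_I\mu_Iu_I\delta\Delta_I,\qquad
\mathsf G=\begin{pmatrix}-C_1-\frac34\epsilon&\ 1\\1&\ 0\end{pmatrix}.
\end{equation}
At leading order in $\kappa$, the Hamiltonian that generates Eq.~(\ref{prin}) is therefore $\frac14a^3\dot F(\bm r^T\mathsf G\bm r+\bm y^T\mathsf{GC}\bm y)$. This requires $\mathsf{GC}$ to be symmetric. Both of its off-diagonal entries equal $\lambda$, which is a check on the reduction.

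We have $\det\mathsf G=-1$. Moreover, the eigenvector $\bm e_1=(\nu,\lambda-x_1)^T$ of $\mathsf C$ satisfies $\bm e_1^T\mathsf G\bm e_1=\nu(x_2-x_1)$, and likewise with $1\leftrightarrow2$.

\medskip\noindent\textbf{Result 2.} \emph{For every $f$ and $\gamma$ with $\dot F\ne0$, the short-wavelength kinetic energy is indefinite. If the roots are positive and distinct, exactly one gravitational mode is a ghost. It is the faster mode if $\dot F>0$ and the slower mode if $\dot F<0$.}\medskip

A ghost was expected from Refs.~\cite{Gomes,Zhao,Shiravand}. Result 2 locates it in the fully reduced linear spectrum of the trivial branch.

\subsection{Coincident gauge in cosmic time}

We return to the power-law model. Let $L=-\ln H$, which increases with time, and let $s'=ds/dL=\dot s/(\tilde qH)$. Equations~(\ref{model}), (\ref{Cs}) and (\ref{P}) give
\begin{equation}
3\hat mP(x)=3(x-1)(\hat mx-1)+4(s'-s+2D)x+4(s'+1-s),\qquad D=(2s-1)\Big(\frac{2s}{\tilde q}-m\Big).
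\label{Pm}
\end{equation}
For $\gamma=0$ we have $s=3/4$, and the dispersion relation is
\begin{equation}
3(2m+1)\,x^2-\Big(9+10m-\frac{6}{1+q}\Big)x+4=0 .
\label{P0}
\end{equation}
Both roots lie in $[0,\infty)$ only if $9+10m-6/\tilde q\ge4\sqrt{3\hat m}$. By Eq.~(\ref{model}), the left side is strictly smaller than $5+6m$, and it tends to $-\infty$ at late times. Since $(5+6m)^2-48\hat m=36(m-\frac12)^2-32$, the condition fails at all times when $|m-\frac12|\le2\sqrt2/3$.

For complex roots, $4g_*^2=2\sqrt{x_1x_2}-(x_1+x_2)$. At the best fit, $\sqrt{x_1x_2}=1.140$, while $x_1+x_2$ falls from $1.650$ in the matter era to $-0.956$ today. Hence $g_*$ rises from $0.40$ to $0.90$. For $k=0.1\,{\rm Mpc}^{-1}$ and $H_0=67.4$ km/s/Mpc, the present rate $g_*k$ is about $400H_0$. A smaller $m$ does not help: as $m\to0$, the matter-era roots tend to $(5\pm i\sqrt{23})/6$. At $m=0$ itself, $L_\Gamma$ vanishes and the two modes are absent.

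Long wavelengths are affected as well. Fix any $k\ne0$ and let $a\to\infty$. Then $C_2\to3H_\infty/2$, and
\begin{equation}
\Omega^2\equiv\kappa^2\nu C_2=\frac{4(m+1)B}{3\hat mA}\,k^2a\,[1+O(a^{-3})].
\end{equation}
Put $\hat\tau=\Omega\tau/C_2$ and $W=(Z,\hat\tau,Y,J,\Delta_I,v_I)$. The quantities $\epsilon\nu$, $\Omega\kappa^2$ and $d\ln(\Omega/C_2)/dt$ are bounded, and Eq.~(\ref{pot}) gives $\Phi,\Psi=O(|W|/a)$. Equation~(\ref{sys}) therefore reads $\dot Z=\Omega\hat\tau+O(|W|)$ and $\dot{\hat\tau}=\Omega Z+O(|W|)$, and all other derivatives are $O(|W|)$.

Let $W_+=(Z+\hat\tau)/\sqrt2$ and $\mathcal E=2W_+^2-|W|^2$. For some constant $c$, we have $\dot{\mathcal E}\ge2\Omega W_+^2-c|W|^2$. When $\mathcal E>0$ and $\Omega>c$, this implies $\dot{\mathcal E}\ge2(\Omega-c)\mathcal E$. Thus $\mathcal E$ stays positive if it is positive at a sufficiently late time. Together with $|W|^2\ge\mathcal E$ and the upper bound $d|W|/dt\le(\Omega+c)|W|$, this gives
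\begin{equation}
\ln|W|=\int\Omega\,dt+O(t)=\frac{4k}{H_\infty}\sqrt{\frac{(m+1)B}{3(2m+1)A}}\;\sqrt a+O(\ln a).
\label{blow}
\end{equation}
The argument leading to Eq.~(\ref{obs}) applies at fixed $k$, with powers of $a$ in place of powers of $k$. The running maximum of $|\Phi|+|\Psi|$ therefore obeys Eq.~(\ref{blow}) too.

\medskip\noindent\textbf{Result 3.} \emph{Let $\gamma=0$ and $m\ne0$. The solution (\ref{Hz}) has a gradient instability at every red-shift if $|m-\frac12|\le2\sqrt2/3$, a range that contains $[-0.44,1.44]$. For every $m>-1/2$ it has one at late times. For every $k\neq0$, however small, an open set of initial data grows according to Eq.~(\ref{blow}).}\medskip

The homogeneous test of Ref.~\cite{MMK} sets $k=0$ from the outset and cannot detect this growth.

\subsection{Coincident gauge in conformal time}

For $\gamma=-H$ we have $s=1/2$ and $C_0=-C_1=w/2$. Equation~(\ref{P}) then factorizes for every $f$:
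\begin{equation}
x_1=1,\qquad x_2=\lambda+\tfrac12\nu w .
\end{equation}
In the power-law model, $x_2=5/(3\hat m)$ at all times.

To find the late-time behavior at fixed $k\ne0$, we now put $W=(Y,Z,a\tau,J,\Delta_I,v_I)$. The coefficients $\epsilon$, $\mu$, $w$, $C_0$ and $C_2=(\epsilon-w)/2$ are $O(a^{-3})$, and $\kappa^2\nu/a=c_k+O(a^{-3})$ with $c_k$ constant. Again $\Phi,\Psi=O(|W|/a)$. Up to terms $O(|W|/a)$, Eq.~(\ref{sys}) reduces to
\begin{equation}
\dot Y=Z,\qquad \dot Z=c_k\,a\tau-H_\infty Z,
\end{equation}
with all other components of $W$ constant. The propagator of this constant-coefficient system is $O(1+t)$. Measuring $t$ from a late initial time, Duhamel's formula gives
\begin{equation}
|W(t)|\le{\rm const}\times(1+t)\Big[|W(0)|+\int_0^t\frac{|W|}{a}\,dt'\Big].
\end{equation}
Since $(1+t)/a$ is integrable, Gr\"onwall's inequality gives $|W|=O(1+t)$. It follows that $\Phi$, $\Psi$ and $\dot\Delta_I$ are $O(\ln a/a)$.

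\medskip\noindent\textbf{Result 4.} \emph{Let $\gamma=-H$. The solution (\ref{Hz}) has squared speeds $1$ and $5/(6m+3)$. For $m\ne1/3$, the bounded case of Result 1 holds on every compact time interval. For every $k\ne0$ and all initial data, $\Phi$ and $\Psi$ are $O(\ln a/a)$ at late times, and the density perturbations tend to constants.}\medskip

The decay concerns the metric only, since the connection variable $\pi=(\tau-Z/2)/\kappa^2$ may grow as a power of $a$. The ghost of Result 2 remains, and the second mode is superluminal for $m<1/3$.

\subsection{Arbitrary connection function}

We next ask whether some other $\gamma(t)$ makes both modes free of gradient instabilities and no faster than light. Let $0<|m|\le1/15$, which covers the $2\sigma$ interval of Ref.~\cite{MMK}. Suppose that $x_1,x_2\in[0,1]$ on a time interval. Evaluating Eq.~(\ref{Pm}) at $x=0$ and $x=-1$ gives
\begin{equation}
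s'=s-\tfrac74+\tfrac34\hat m\,x_1x_2,\qquad 8D=6\hat m+10-3\hat m(1+x_1)(1+x_2).
\end{equation}
We have $0\le x_1x_2\le1$ and $1+3x_1x_2\le(1+x_1)(1+x_2)\le4$. It follows that
\begin{equation}
0<4-12m\le8D\le13+6m,\qquad s'\le s-1+\tfrac32m,\qquad s'\le s-\tfrac23+\tfrac12m-\tfrac23D .
\label{ineq}
\end{equation}

Since $D>0$, $s$ never equals $1/2$. For $s\notin(0,1/2)$, the bound on $\tilde q$ gives $D\ge D_0(s)=(2s-1)[\frac43(m+1)s-m]$. This function is convex and vanishes at $s=1/2$. The values $8D_0(9/8)=15+5m$ and $8D_0(-5/8)=15+33m$ both exceed $13+6m$. Hence $s$ stays either in $(-5/8,1/2)$ or in $(1/2,9/8)$.

For $s\le3/4$, the second inequality in Eq.~(\ref{ineq}) gives $s'\le s-9/10<0$. For $s\ge3/4$, the function $s-\frac23D_0(s)$ decreases from the value $5/12$, so the third inequality gives $s'\le-\frac14+\frac12m\le-\frac{13}{60}$. Thus $s$ decreases, and it must leave its interval. Integrating these bounds, the change of $L$ is at most $\ln(61/16)$ in the lower interval. In the upper interval it is at most $\frac{45}{26}+\ln\frac83$. Both numbers are smaller than $\ln16$.

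\medskip\noindent\textbf{Result 5.} \emph{For $0<|m|\le1/15$, no smooth $\gamma(t)$ keeps both squared speeds of the solution (\ref{Hz}) in $[0,1]$ while $H$ decreases by a factor of $16$.}\medskip

At the best fit, $H$ decreases by a factor of about $17.7$ between $z=9$ and today.

\subsection{Arbitrary $f(Q)$}

The late-time instability is not specific to the power law. Consider any $f$ and a solution with dust, possibly with a constant energy density, for which $H\to H_\infty>0$. We call the limit regular if $f$ is smooth at $Q=6H_\infty^2$, with $f_Q<0$ and $f_Q+2Qf_{QQ}\ne0$ there. Equation~(\ref{Fried}) reads $2(f_Q+2Qf_{QQ})\dot H=\rho+p$. Hence $\dot H$, $\dot F$ and $\mu$ are $O(a^{-3})$, and $a^3\dot F$ is bounded.

Suppose that $s\to s_\infty$ and that both roots lie in $[0,\infty)$ at all late times. Then
\begin{equation}
0<P(-1)=2(1+\lambda)+\nu\,[\,w-(2s-1)(4sH+\epsilon)\,].
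\end{equation}
Here $\nu>0$ and $(1+\lambda)/\nu=3(\mu-\dot H)/(4H)\to0$. Therefore $\liminf w\ge4s_\infty(2s_\infty-1)H_\infty$. If $s_\infty\notin[0,1/2]$, the right side is positive. By the definition of $w$, $|a^3\dot F|$ then grows exponentially, which is a contradiction.

\medskip\noindent\textbf{Result 6.} \emph{Let a dust solution of any $f(Q)$ theory on the trivial branch have a regular de Sitter limit, with $\dot F\ne0$ at late times. If $\gamma/H$ tends to a finite value outside $[-3,-1]$, and in particular if $\gamma=0$, a gradient instability occurs at arbitrarily late times.}

\section{Conclusion}
\label{sec6}

We reduced the scalar perturbations of $f(Q)$ cosmology on the trivial branch to the unconstrained system (\ref{sys}) and derived the dispersion relation (\ref{P}). The function $\gamma$, which no measurement of $H(z)$ can determine, enters the propagation speeds. A choice of $f$ and an expansion history are therefore not enough to decide stability.

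For the power-law model of Ref.~\cite{MMK}, the two coincident gauges behave in opposite ways. With $\gamma=0$, the model is unstable at every red-shift for all non-zero $m$ allowed by the data, and at every finite wavelength in the future. Requiring a well-posed linear evolution then reduces the constraint $m=0.013\pm0.021$ to $m=0$, which is $\Lambda$CDM. With $\gamma=-H$, the linear evolution in the allowed range of $m$ is well-posed and the metric potentials decay, but there is a ghost and a superluminal mode. No other $\gamma$ makes the kinetic energy positive, so $m=0$ is the only member of the family with positive kinetic energy on this branch. For $\gamma=0$, the late-time instability extends to every $f(Q)$ with a regular de Sitter limit and $\dot F\neq0$. Quasi-static calculations of structure growth discard the two modes and do not reveal it.

These results concern the linearized classical equations with barotropic matter. They do not determine the nonlinear outcome of the instability, and they leave the strong coupling found in Ref.~\cite{Gomes} in place for every $\gamma$. We performed no new fit. The numbers quoted come from substituting the best-fit values of Ref.~\cite{MMK} into our formulas.

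\medskip
\textbf{Data availability} No data were generated or analyzed in this work.

\end{document}
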